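# Unbounded production of distillable entanglement by arbitrary dissipative impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study a free-fermion chain coupled to a Markovian environment on finitely many sites, with arbitrary jump operators. For an initial Fermi sea, we prove that every nontrivial impurity of sufficiently small strength $\gamma$ makes the distillable entanglement between its two sides grow linearly with time, up to a volume law. The rate is at least of order $\gamma^2$. It is of order exactly $\gamma$ if one jump operator is nonlinear in the fermions. At any finite temperature, the logarithmic negativity and the entanglement cost still grow linearly. For a site with loss, gain and dephasing, and for a bond with incoherent hopping, we give explicit hydrodynamic lower bounds at every dissipation strength. The evolving state is never assumed to be Gaussian.**

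## 1 Introduction

Dissipation confined to a small region can entangle an extended system. Alba [1] showed this for a Fermi sea with one lossy site. He derived a hydrodynamic formula for the entanglement entropies, and found numerically that the fermionic negativity grows linearly with time. Caceffo and Alba [2] then derived the hydrodynamic formula for the negativity. These developments are reviewed in Ref. [3]. They rely on the jump operator being linear in the fermions, so that the state stays Gaussian.

Ref. [1] also suggested that entanglement production is a generic effect of local dissipation, and proposed incoherent hopping [4] as a test, at least at weak coupling. Much less is known about such non-Gaussian dynamics. For a dephasing site the stationary two-point function is known [5], and the entanglement of individual noise realizations was found numerically to grow linearly [6]. The latter only bounds the entanglement of the averaged state from above. Certain local dissipators stabilize entangled steady states in finite chains [7–9], through symmetries of the particular models.

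A second question is open even for losses. The negativity is an upper bound on the number of Bell pairs that can be extracted. Its growth does not show that the entanglement can be distilled.

Here we address both questions. Take two intervals of length $\ell$ on opposite sides of an arbitrary nontrivial impurity of strength $\gamma$. Our main result is that, for small $\gamma$ and large $t$ and $\ell$, the distillable entanglement $E_D$ and the logarithmic negativity $\mathcal E$ satisfy

$$
c\,\gamma^{\kappa}\min(t,\ell)\;\le\;E_D\;\le\;\mathcal E\;\le\;C(\gamma t+\ln\ell). \tag{1}
$$

Here $\kappa=2$ if all jump operators are linear in the fermions, and $\kappa=1$ otherwise. This proves the scenario of Ref. [1] at weak coupling for every local dissipator, and for an operational measure of entanglement. For dephasing and incoherent hopping we also prove linear growth of the negativity at all couplings.

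The mechanism is the following. A slow excitation has a wavelength much larger than the impurity. It is therefore emitted in an almost pure superposition of a left mover and a right mover, whatever the jump operators are. Two such excitations give a Bell pair when one is found on each side. A linear jump creates one excitation, so two jumps are needed. A nonlinear jump can create both at once. Heralding entanglement by local particle counts is an idea we take from Refs. [10,11].

Section 2 introduces the model and the outgoing wave packets. Section 3 defines the entanglement measures and gives two bounds valid for any state. Section 4 states the main results, and Section 5 compares them with the exact result for losses. We conclude in Section 6. The proofs are in Appendices A–C.

## 2 Dissipative impurities in a free-fermion chain

We consider the infinite chain

$$
H=-\sum_x(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x),\qquad \varepsilon_k=-2\cos k,\qquad v_k=2\sin k .
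$$

The initial state is Gaussian, with occupations $n_k$. It is either a Fermi sea, with $n_k=1$ for $|k|<k_F$ and $n_k=0$ otherwise, or a Gibbs state, with $n_k=1/(1+e^{\beta(\varepsilon_k-\mu)})$. The dynamics is

$$
\frac{d\rho}{dt}=-i[H,\rho]+\gamma\mathcal D(\rho),\qquad
\mathcal D(\rho)=-i[V,\rho]+\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big). \tag{2}
$$

The operator $V$ and the finitely many $L_a$ are polynomials in the $c_x,c_x^\dagger$ with $x$ in a finite set $D$. We take $V$ Hermitian and even under fermion parity, and each $L_a$ even or odd. On the infinite chain, (2) is understood in the Heisenberg picture for even observables, with adjoint dissipator $\mathcal D^*$.

The impurity is *nontrivial* if some $L_a$ is not a multiple of the identity. It is *nonlinear* if some $L_a$, in normal order, has degree at least two. Dephasing ($c_0^\dagger c_0$), incoherent hopping ($c_0^\dagger c_1$) and pair loss ($c_0c_1$) are nonlinear.

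We write $c^\dagger(f)=\sum_xf(x)c_x^\dagger$ and define the correlation matrix by $\langle g|G(t)|f\rangle=\langle c^\dagger(f)c(g)\rangle_t$. Its initial value is $G_0$.

The two subsystems are $A=[1,\ell]$ and $B=[-\ell+1,0]$. The hydrodynamic limit is

$$
\Lambda:=\min(t,\ell)\to\infty
$$

at fixed dissipation strength. Our estimates are uniform in $t/\ell$.

### 2.1 Outgoing wave packets in the hydrodynamic limit

We label excitations by their energy and by the time $\sigma$ since they left the impurity, in the spirit of Ref. [12]. For a smooth normalized envelope $w$ with compact support in $(-2,2)$, let

$$
\phi^\pm_\sigma(x)=\int d\varepsilon\,\frac{w(\varepsilon)}{\sqrt{2\pi v_k}}\,e^{\pm ikx-i\varepsilon\sigma},\qquad \varepsilon=\varepsilon_k,\quad 0<k<\pi . \tag{3}
$$

Free evolution shifts $\sigma$. Integration by parts gives, for $x\in D$,

$$
|\phi^\pm_\sigma(x)|\le C(1+|\sigma|)^{-2}. \tag{4}
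$$

A *window* of width $\delta$ at energy $\varepsilon_0$ is the envelope $w=\delta^{-1/2}w_0((\varepsilon-\varepsilon_0)/\delta)$. Here $w_0$ is smooth and real, it is supported in $|y|<(1+\eta)/2$ with $\eta>0$ small, and $\sum_{j\in\mathbb Z}w_0(y+j)^2=1$. The packets with $\sigma\in(2\pi/\delta)\mathbb Z$ are then orthonormal. Packets from disjoint windows are orthogonal.

Let $\bar v$ exceed every velocity in the window. We keep the packets with

$$
\sqrt\Lambda\le\sigma\le\min(t,\ell/\bar v)-\sqrt\Lambda .
$$

In each direction their number is

$$
M=\frac{\delta}{2\pi}\min(t,\ell/\bar v)-o(\Lambda). \tag{5}
$$

As $\sigma\to\infty$, the distribution of $x/\sigma$ in a packet converges to its velocity distribution. Thus $\phi^+_\sigma$ lies in $A$, and $\phi^-_\sigma$ in $B$, up to a weight $o(1)$.

These tails can be removed. Let $U$ be the isometry whose columns are the right-moving packets of finitely many disjoint windows. There are at most $\ell/2+o(\Lambda)$ columns, because $\int d\varepsilon/(2\pi v_k)=1/2$. Let $\Pi_A$ project on $A$, and write $\Pi_AU=\tilde U|\Pi_AU|$ with $\tilde U$ an isometry into $\ell^2(A)$. In Hilbert–Schmidt norm,

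$$
\|U-\tilde U\|_2^2=2\,\mathrm{Tr}(1-|\Pi_AU|)\le2\|(1-\Pi_A)U\|_2^2=o(\Lambda).
$$

The same holds in $B$. We can therefore replace the packets by orthonormal modes supported exactly in $A$ or $B$. For all but $o(\Lambda)$ packets, this changes any few-mode expectation value by $o(1)$. We make this replacement from now on without further comment.

## 3 Entanglement measures: Definitions and two bounds

We use the Jordan–Wigner tensor product for $B\cup A$, and natural logarithms. The distillable entanglement $E_D$ is the optimal rate at which Bell pairs, each worth $\ln2$, can be obtained from many copies of the state by local operations and classical communication. The entanglement cost $E_C$ is the optimal rate for preparing the state. The logarithmic negativity is $\mathcal E=\ln\|\rho^T\|_1$, with $T$ the partial transposition. One has [13–15]

$$
E_D\le E_C\le S_A,\qquad E_D\le\mathcal E,
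$$

where $S_A$ is the von Neumann entropy of $A$. Discarding sites cannot increase $E_D$, $E_C$ or $\mathcal E$. Our lower bounds therefore also hold between $A$ and its complement, which is the side partition of Ref. [1], and they bound $S_A$ from below.

For an even operator $X$, let $X^\pm$ be obtained by multiplying each Majorana monomial of degree $m$ in $A$ by $(\pm i)^m$. In a suitable local basis [16],

$$
X^T=(e^{-i\pi/4}X^++e^{i\pi/4}X^-)/\sqrt2 . \tag{6}
$$

The fermionic negativity used in Refs. [1,2] is $\ln\|\rho^+\|_1$ [17]. With $P$ the parity of $A$, Eq. (6) inverts to $\rho^+=(e^{i\pi/4}\rho^T+e^{-i\pi/4}P\rho^TP)/\sqrt2$. The two negativities thus differ by at most $\frac12\ln2$, and our results apply to both.

We use three properties of $E_D$.

1. If both parties know a classical outcome, $E_D$ is at least the average of $E_D$ over the outcomes.
2. If the parties hold several pairs of registers, possibly correlated, $E_D$ is at least the sum of $E_D$ over the marginals. Indeed, each pair can be distilled separately without changing the other marginals.
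3. A two-qubit Werner state with singlet fraction $F>1/2$ is distillable, at a rate that is nondecreasing in $F$ and tends to $\ln2$ as $F\to1$ [13]. Any two-qubit state whose partial transpose is not positive can be brought to $F>1/2$ by local filtering [18].

All our operations on the chain are even. Those acting on disjoint sets of modes commute, so property 2 applies to their outputs.

Let $l_j$ and $r_j$, $j=1,\dots,M$, be canonical fermionic modes in $B$ and $A$, respectively. They may annihilate particles or holes. The next two lemmas hold for any even state, and are proved in Appendix A.

**Lemma 1.** *Let $y_j=\langle l_j^\dagger r_j+r_j^\dagger l_j\rangle$. Then*

$$
\min(\mathcal E,E_C)\ge\sum_jI(y_j)-\tfrac12\ln2,\qquad
I(y):=\tfrac{1+y}2\ln(1+y)+\tfrac{1-y}2\ln(1-y)\ge\tfrac{y^2}2 .
$$

Related bounds are known for Gaussian states [19,20], and for the entanglement of formation in terms of the covariance matrix [21]. We use Lemma 1 only as a tool.

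**Lemma 2.** *Let $p_e$ and $p_o$ be the occupations of the modes $e_j=(r_j+l_j)/\sqrt2$ and $o_j=(r_j-l_j)/\sqrt2$, averaged over $j$. For every $\lambda>3+2\sqrt2$ there are constants $d_\lambda>0$ and $C_\lambda$ such that*

$$
E_D\ge\frac{d_\lambda}4\,M\,(p_e-\lambda p_o)_+^2-C_\lambda ,
$$

*where $z_+=\max(z,0)$. Moreover, $d_\lambda\to\ln2$ as $\lambda\to\infty$. The bounds for disjoint families of modes add.*

Lemma 2 certifies distillability from two-point functions alone. It needs neither Wick's theorem nor independence of the modes.

## 4 Hydrodynamic bounds on entanglement production

### 4.1 Arbitrary impurities in a Fermi sea

**Theorem 1.** *Let $0<k_F<\pi$ and let the impurity be nontrivial. Set $\kappa=1$ if it is nonlinear, and $\kappa=2$ otherwise. There are positive constants $\gamma_0,c,C$, depending only on $k_F$ and $\mathcal D$, with the following property. For each $0<\gamma<\gamma_0$, Eq. (1) holds once $\min(t,\ell)$ is large enough.*

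The coupling is held fixed as $t,\ell\to\infty$, so the number of jumps is extensive. For a nonlinear impurity the two sides of (1) match when $\gamma^{-1}\ln\ell\ll t\le\ell$. In that regime both $E_D$ and $\mathcal E$ are of order $\gamma t$.

Some restriction on $\gamma$ is necessary in this generality. With $V=c_0^\dagger c_1+c_1^\dagger c_0$, $L=c_0$ and $\gamma=1$, the chain is cut in two and no entanglement is produced.

### 4.2 Finite temperature

**Theorem 2.** *Let the initial state be a Gibbs state with $0<\beta<\infty$, and let the impurity be nontrivial. There are $\gamma_0,c>0$ such that, for each $0<\gamma<\gamma_0$ and large enough $\min(t,\ell)$,*

$$
\min(\mathcal E,E_C)\ge c\,\gamma^2\min(t,\ell).
$$

There is thus no threshold temperature for these two measures. The case $\beta=0$ has to be excluded, because dephasing leaves that state invariant. Theorems 1 and 2 are proved in Appendix B.

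### 4.3 Dephasing and incoherent hopping at any strength

We now consider two impurities at arbitrary coupling, with $V=0$ and the rates included in the jump operators.

The *site impurity* has jump operators $\sqrt{\gamma^-}c_0$, $\sqrt{\gamma^+}c_0^\dagger$ and $\sqrt{\gamma^d}c_0^\dagger c_0$. We set $\Gamma=\gamma^-+\gamma^++\gamma^d>0$ and

$$
\mathcal A_+=\frac{2\Gamma v_k}{(v_k+\Gamma/2)^2},\qquad\mathcal A_-=0 . \tag{7}
$$

The *bond impurity* has jump operators $\sqrt\Gamma c_0^\dagger c_1$ and $\sqrt\Gamma c_1^\dagger c_0$. We set $\gamma^\pm=0$, $\gamma^d=\Gamma$ and

$$
\mathcal A_\pm=\frac{2\Gamma\sin k}{(\cos k\mp1)^2+(\sin k+\Gamma/2)^2}. \tag{8}
$$

The $\mathcal A_\pm$ are the absorption coefficients of waves that are even or odd under reflection. An absorbed wave is re-emitted with occupation

$$
\nu=\frac{\gamma^++\gamma^d\,[n]}{\gamma^++\gamma^-+\gamma^d\,[1]},\qquad
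[f]:=\frac1\Gamma\int_0^\pi\frac{dk}{2\pi}\,v_kf_k\,(\mathcal A_++\mathcal A_-). \tag{9}
$$

**Theorem 3.** *For either impurity, any $\Gamma>0$, and any initial Fermi sea or Gibbs state,*

$$
\min(\mathcal E,E_C)\ge\ell\int_0^\pi\frac{dk}{2\pi}\,I\big((\nu-n_k)(\mathcal A_+-\mathcal A_-)\big)\min(v_kt/\ell,1)-o(\Lambda). \tag{10}
$$

*For a Fermi sea and any $\lambda>3+2\sqrt2$,*

$$
E_D\ge\frac{d_\lambda\ell}4\int_0^\pi\frac{dk}{2\pi}\,(\nu-n_k)^2(\mathcal A_>-\lambda\mathcal A_<)_+^2\min(v_kt/\ell,1)-o(\Lambda), \tag{11}
$$

*where $\mathcal A_>$ and $\mathcal A_<$ are the larger and the smaller of $\mathcal A_\pm$.*

The proof is in Appendix C. The integral in (10) is positive whenever $n_k$ is not constant. The bound decays in the Zeno limit $\Gamma\to\infty$, but it vanishes at no finite $\Gamma$.

For the site impurity we can let $\lambda\to\infty$ in (11), and $d_\lambda$ becomes $\ln 2$. Any combination of loss, gain and dephasing on one site of a partially filled Fermi sea therefore produces Bell pairs at a finite rate.

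For the bond impurity, $0<\nu<1$ when $0<k_F<\pi$, and $\mathcal A_+/\mathcal A_-\to1+16/\Gamma^2$ as $k\to0$. Hence (11) gives linear growth of $E_D$ for $\Gamma^2<8(\sqrt2-1)$, that is, for $\Gamma$ up to about $1.82$.

## 5 Benchmark: localized losses

For pure loss, $\nu=0$ and $\mathcal A_+=2|a(k)|^2$, with $|a|^2$ the absorption coefficient of Refs. [1,22]. In our notation, the result of Ref. [2] is

$$
\mathcal E\simeq\ell\int_0^{k_F}\frac{dk}{2\pi}\ln\Big(\mathcal A_++\sqrt{\mathcal A_+^2+(1-\mathcal A_+)^2}\Big)\min(v_kt/\ell,1). \tag{12}
$$

The bound (10) has the same kinematic factor, with the logarithm replaced by $I(\mathcal A_+)$. Both functions behave as $\mathcal A_+^2/2$ at small absorption, and both equal $\ln2$ at $\mathcal A_+=1$. The bound is therefore tight in these two limits.

At weak loss, (12) gives a rate of order $\gamma^2\ln(1/\gamma)$. So the exponent $\kappa=2$ cannot be lowered for linear impurities in general. By Theorem 1, weak dephasing produces parametrically more entanglement than weak loss.

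## 6 Conclusions

Every sufficiently weak nontrivial impurity in a partially filled Fermi sea is a steady source of distillable entanglement. Nonlinear impurities produce it at first order in the coupling. Linear growth of the negativity persists at all finite temperatures and, for dephasing and incoherent hopping, at all couplings.

Our results are bounds, and we have not determined the exact rates for non-Gaussian impurities. We also leave open whether the entanglement is distillable at finite temperature, or for incoherent hopping with $\Gamma^2\ge8(\sqrt2-1)$. An interacting bulk would need new ideas, since we use free propagation away from the impurity.

## A Proof of the two lemmas

### A.1 Lemma 1

Define $X_j=(l_j^\dagger-l_j)(r_j^\dagger+r_j)$ and $X_j'=(r_j^\dagger-r_j)(l_j^\dagger+l_j)$. These operators are Hermitian, square to one, and commute. Each contains one Majorana operator from each side, and $X_j+X_j'=2(l_j^\dagger r_j+r_j^\dagger l_j)$. For real $b_j$, set

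$$
Z=\prod_j\frac{e^{b_j(X_j+X_j')/2}}{\cosh b_j}=\prod_j(\cos\theta_j+\sin\theta_jX_j)(\cos\theta_j+\sin\theta_jX_j')>0,
$$

where $\tan\theta_j=\tanh(b_j/2)$. The operators $Z^\pm$ are obtained by replacing $\sin\theta_j$ with $\pm i\sin\theta_j$, so they are unitary. By (6), $\|Z^T\|\le\sqrt2$.

Since $\mathrm{Tr}\rho Z=\mathrm{Tr}\rho^TZ^T$, Jensen's inequality gives

$$
\mathcal E+\tfrac12\ln2\ge\ln\langle Z\rangle\ge\langle\ln Z\rangle=\sum_j(b_jy_j-\ln\cosh b_j).
$$

The supremum over the $b_j$ is $\sum_jI(y_j)$.

If $\rho'$ is a separable state of $N$ copies, then $\mathrm{Tr}\rho'Z^{\otimes N}\le2^{N/2}$. Measuring $Z$ on each copy, we find that the relative entropy obeys

$$
S(\rho^{\otimes N}\|\rho')\ge N\langle\ln Z\rangle-\ln\mathrm{Tr}\rho'Z^{\otimes N}\ge N\big(\langle\ln Z\rangle-\tfrac12\ln2\big).
$$

The entanglement of formation is at least the relative entropy of entanglement [23], and its regularization is $E_C$ [14]. This proves the bound on $E_C$. ∎

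### A.2 Lemma 2

Let $N_e,N_o$ count the $e$ and $o$ fermions, and set $x_{e,o}=N_{e,o}/M$. We may assume $M\ge2$. The parties proceed as follows.

1. They apply the same Haar-random $U\in U(M)$ to the modes $l_j$ and to the modes $r_j$, and forget $U$.
2. They measure their total numbers of fermions in these modes, and keep only the sum $N=N_e+N_o$.
3. They group the indices in pairs. For the pair $(1,2)$, they test whether $l_1,l_2$ hold exactly one fermion and $r_1,r_2$ hold exactly one. The other pairs are treated in the same way.

A successful test leaves two qubits, with basis $|ij\rangle=l_i^\dagger r_j^\dagger|0\rangle$. The observables of step 3 commute with both local numbers. Given $N$, their expectation values can therefore be computed in the state projected on that value of $N$. We denote these by $\langle\cdot\rangle_N$.

By $U(2)$ invariance the unnormalized two-qubit state is a Werner state. Let $P_S$ be the weight of the singlet and $P_T$ the weight of each triplet state.

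The operator $l_1^\dagger r_1r_2^\dagger l_2+\mathrm{h.c.}$ equals $-|12\rangle\langle21|-|21\rangle\langle12|$, so its expectation value is $P_S-P_T$. With $J=\sum_jl_j^\dagger r_j$,

$$
\sum_{i\ne j}(l_i^\dagger r_ir_j^\dagger l_j+\mathrm{h.c.})\ge JJ^\dagger+J^\dagger J-M\ge\tfrac12(J+J^\dagger)^2-M .
$$

Since $J+J^\dagger=N_e-N_o$, permutation invariance gives

$$
P_S-P_T\ge\tfrac12\langle(x_e-x_o)^2\rangle_N-\frac1{M-1}. \tag{13}
$$

Next, $|11\rangle\langle11|\le l_1^\dagger l_1r_1^\dagger r_1=e_1^\dagger e_1o_1^\dagger o_1$. The Haar average of the last operator is

$$
\frac{N_eN_o+\sum_{i,j}e_i^\dagger e_jo_j^\dagger o_i}{M(M+1)} .
$$

The sum in the numerator equals $N_e-Q^\dagger Q\le M$, where $Q=\sum_jo_j^\dagger e_j$. Thus

$$
P_T\le\langle x_ex_o\rangle_N+\frac1{M+1}. \tag{14}
$$

Put $\omega=(\lambda+\lambda^{-1})/6$, which exceeds $1$. Let $d_\lambda$ be the distillable entanglement of the Werner state with $F=\omega/(1+\omega)$. If $P_S\ge3\omega P_T$, the singlet fraction is at least $F$. The pair therefore always yields at least $d_\lambda(P_S-3\omega P_T)_+$. By (13) and (14),

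$$
P_S-3\omega P_T\ge\tfrac12\big\langle(x_e-\lambda x_o)(x_e-x_o/\lambda)\big\rangle_N-\frac{3\omega}{M-1}.
$$

At fixed $x_e+x_o$ the quadratic function on the right is convex. Its average is at least its value at $(\langle x_e\rangle_N,\langle x_o\rangle_N)$, and the positive part of that value is at least $\langle x_e-\lambda x_o\rangle_N{}_+^2$.

We now average over $N$, using property 1 and the convexity of $z\mapsto z_+^2$. Each pair yields at least

$$
\tfrac12d_\lambda(p_e-\lambda p_o)_+^2-\frac{3\omega d_\lambda}{M-1}.
$$

Property 2 lets us sum over the $\lfloor M/2\rfloor$ pairs, and over disjoint families. ∎

## B Weak dissipation: Proof of Theorems 1 and 2

### B.1 A first-order formula that is uniform in time

Let $O_\sigma$ be a fixed even polynomial in the operators $c(\phi^\pm_\sigma)$ and $c^\dagger(\phi^\pm_\sigma)$, for finitely many envelopes. We show that

$$
\langle O_\sigma\rangle_t=\langle O_0\rangle_0+\gamma\Big[\int_{-\infty}^\infty du\,\langle\mathcal D^*(O_u)\rangle_0+o(1)\Big]. \tag{15}
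$$

The error is at most the sum of two terms. One depends only on $\gamma$ and vanishes as $\gamma\to0$. The other depends only on $\min(\sigma,t-\sigma)$ and vanishes as this tends to infinity. The argument adapts Cook's method, as used for return to equilibrium [24].

The map $\mathcal D^*$ is bounded, and it annihilates even operators supported outside $D$. Split each packet into its parts inside and outside $D$. By (4),

$$
\|\mathcal D^*(O_u)\|\le C(1+|u|)^{-2}.
$$

The initial state is stationary under $H$, so Duhamel's formula reads

$$
\langle O_\sigma\rangle_t-\langle O_0\rangle_0=\gamma\int_{\sigma-t}^{\sigma}du\,\langle\mathcal D^*(O_u)\rangle_{t-\sigma+u}. \tag{16}
$$

In particular, $|\langle O_0\rangle_t-\langle O_0\rangle_0|\le C\gamma$ for all $t$. The packets (3), with arbitrary envelopes, span a dense subspace of $\ell^2(\mathbb Z)$. The polynomials $O_0$ are therefore norm dense among even observables. It follows that, for every fixed even observable $X$,

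$$
\sup_{t\ge0}|\langle X\rangle_t-\langle X\rangle_0|\to0\qquad(\gamma\to0).
$$

We apply this to $X=\mathcal D^*(O_u)$ in (16). Dominated convergence in $u$ gives (15).

### B.2 Two-point functions

Let $[\cdot,\cdot\}$ be the graded commutator, and $Y_{a,x}=[c_x,L_a\}$. Extend $\mathcal D^*$ to odd operators $X$ by changing the sign of $L_a^\dagger XL_a$ when $L_a$ is odd. Then $\mathcal D^*(c_x)$ is supported in $D$ and vanishes for $x\notin D$. Expanding both sides shows that

$$
\mathcal D^*(c_y^\dagger c_x)=\mathcal D^*(c_y^\dagger)c_x+c_y^\dagger\mathcal D^*(c_x)+\sum_aY_{a,y}^\dagger Y_{a,x}.
$$

For odd $X$, Wick's theorem in the initial state gives $\langle Xc(g)\rangle_0=\langle\{X,c(G_0g)\}\rangle_0$. Hence

$$
\langle\mathcal D^*(c^\dagger(f)c(g))\rangle_0=\langle g|K+G_0R+R^\dagger G_0|f\rangle ,
$$

with the two matrices, both supported in $D$,

$$
K_{xy}=\sum_a\langle Y_{a,y}^\dagger Y_{a,x}\rangle_0,\qquad R_{xy}=\langle\{\mathcal D^*(c_y^\dagger),c_x\}\rangle_0 .
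$$

Define $K(k,k')=\sum_{x,y}e^{-ikx}K_{xy}e^{ik'y}$, and define $R'(k,k')$ in the same way from $R+R^\dagger$. For $\zeta,\zeta'=\pm$, Eq. (15) and Plancherel's theorem give

$$
\langle\phi^{\zeta}_\sigma|G(t)|\phi^{\zeta'}_\sigma\rangle=\int d\varepsilon\,|w|^2\Big[n_k\delta_{\zeta\zeta'}+\gamma\,\frac{(K+n_kR')(\zeta k,\zeta'k)}{v_k}\Big]+\gamma\,o(1). \tag{17}
$$

The initial state is faithful on $D$. Indeed, a nonzero trigonometric polynomial cannot vanish on an interval, so the restriction of $G_0$ to $D$ has its spectrum in $(0,1)$. Thus $K=0$ only if all the $Y_{a,x}$ vanish.

Graded commutators with $c_x$ and $c_x^\dagger$ act as derivatives on normal-ordered polynomials. For a nontrivial impurity, some $[c_x,L_a\}$ or some $[c_x^\dagger,L_a\}$ is therefore nonzero. The map $c_x\to(-1)^xc_x^\dagger$ exchanges these two cases. It is a product of single-site spin rotations, it preserves $H$, and it maps $k_F\to\pi-k_F$ and $\mu\to-\mu$. We may thus assume $K\ne0$.

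### B.3 Bounds of order $\gamma^2$

*Theorem 2.* The matrix $K$ is positive semidefinite. Let $x_*$ be the largest site with $K_{x_*x_*}>0$. The coefficient of $e^{2ikx_*}$ in $K(-k,k)$ is $K_{x_*x_*}$, so this trigonometric polynomial is not zero.

For $0<\beta<\infty$, $n_k$ is not a rational function of $e^{ik}$. Therefore $K(-k,k)+n_kR'(-k,k)$ is nonzero at some $k\in(0,\pi)$. Take a narrow window there, and set $r_j=c(\phi^+_\sigma)$ and $l_j=c(\phi^-_\sigma)$, with $j$ labelling $\sigma$. After adjusting the phase of $l_j$, Eq. (17) gives $y_j\ge c\gamma$ for small $\gamma$. Lemma 1 and (5) prove the theorem. ∎

*Theorem 1 with $\kappa=2$.* Let $\Omega$ be the Fermi sea vector, and set

$$
\Psi(k)=\bigoplus_a\sum_xe^{-ikx}Y_{a,x}\Omega .
$$

This is a nonzero vector-valued trigonometric polynomial, and $K(k,k')=\langle\Psi(k'),\Psi(k)\rangle$. For a window above the Fermi level, (17) gives the occupation of $(r_j\pm l_j)/\sqrt2$ as

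$$
\gamma\int d\varepsilon\,|w|^2\,\frac{\|\Psi(k)\pm\Psi(-k)\|^2}{2v_k}+\gamma\,o(1).
$$

Expand $\Psi(\pi+q)=q^m\Psi_m+O(q^{m+1})$ with $\Psi_m\neq0$. At $k=\pi-q$ we have $-k\equiv\pi+q$. One of the two norms is then of order exactly $q^m$, and the other is $O(q^{m+1})$.

Fix a window near $k=\pi$ in which the larger squared norm exceeds twelve times the smaller. After possibly changing the sign of $l_j$, we have $p_e-6p_o\ge c\gamma$ for small $\gamma$. Lemma 2 with $\lambda=6$, together with (5), gives the lower bound.

### B.4 The bound of order $\gamma$ for nonlinear impurities

Define

$$
\partial_kX=\begin{cases}\sum_xe^{-ikx}[c_x,X\},&|k|>k_F,\\ \sum_xe^{ikx}[c_x^\dagger,X\},&|k|<k_F,\end{cases}
\qquad\Psi(k,k')=\bigoplus_a\partial_k\partial_{k'}L_a\Omega .
$$

The function $\Psi$ is antisymmetric. It is given by one of three trigonometric polynomials, according to whether $k,k'$ describe two particles, two holes, or one of each. By nonlinearity and faithfulness, at least one of the three is nonzero.

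**Step 1: choice of momenta.** We claim that there are distinct $k_1,k_2\in(0,\pi)\setminus\{k_F\}$ with

$$
\big|\langle\Psi(k_1,-k_2),\Psi(-k_1,k_2)\rangle\big|>\|\Psi(k_1,-k_1)\|\,\|\Psi(k_2,-k_2)\| . \tag{18}
$$

Suppose first that the two-particle polynomial is nonzero. The two-hole case is equivalent. Put $k_i=\pi-q_i$ and write the polynomial as $\Phi(q_1,q_2)$, so that $k_i\to-k_i$ becomes $q_i\to-q_i$. Expand

$$
\Phi=q_2^m\Phi_m(q_1)+O(q_2^{m+1}),\qquad\Phi_m\not\equiv0 .
$$

The leading Taylor coefficient of $\Phi_m$ shows that $\langle\Phi_m(q_1),\Phi_m(-q_1)\rangle\ne0$ for small $q_1>0$. Fix such a $q_1$. As $q_2\to0$, the left side of (18) is of order exactly $q_2^{2m}$.

By antisymmetry, each monomial in the Taylor series of $\Phi$ has two distinct exponents, both at least $m$. Hence $\Phi(q_2,-q_2)=O(q_2^{2m+1})$, and (18) holds for small $q_2$.

If only the particle–hole polynomial is nonzero, take $k_1=\pi-q_1$ and $k_2=q_2$. The same expansion shows that the left side of (18) is nonzero, while the right side vanishes.

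**Step 2: the two-qubit state.** Take windows of the same width $\delta$ at $k_1$ and $k_2$, with $\bar v=3$. For each $\sigma$ they define four modes $l_1,l_2,r_1,r_2$. We use $c(\phi)$ above the Fermi level and $c^\dagger(\phi)$ below it, so that all four annihilate $\Omega$.

Perform the test in step 3 of Appendix A.2 on these modes. With $P_0$ the projector on their vacuum, the unnormalized output is

$$
\langle ij|\tau|i'j'\rangle=\langle l_{i'}^\dagger r_{j'}^\dagger P_0\,r_jl_i\rangle_t .
$$

The operator in this expectation value annihilates $\Omega$, and so does its adjoint. Eq. (15) therefore gives $\tau=\gamma(\tau_1+o(1))$, with

$$
\langle ij|\tau_1|i'j'\rangle=\int du\sum_a\big\langle r_{j'}l_{i'}L_a\Omega,\;P_0\,r_jl_iL_a\Omega\big\rangle ,
$$

where the modes are built from $\phi^\pm_u$.

Let $\xi(s)=(2\pi)^{-1/2}\int dy\,w_0(y)e^{-iys}$, and $v_i=v_{k_i}$. For $x\in D$ and the window $i$,

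$$
\phi_u^\pm(x)=\sqrt{\delta/v_i}\;e^{\pm ik_ix-i\varepsilon_{k_i}u}\Big[\xi(\delta u)+O\big(\delta(1+|\delta u|)^{-2}\big)\Big].
$$

Acting on $L_a\Omega$, each mode operator can be replaced by a graded commutator with $L_a$. So, up to $O(\delta^2(1+|\delta u|)^{-4})$,

$$
\bigoplus_ar_jl_iL_a\Omega=\frac{\delta\,z_{ij}(u)}{\sqrt{v_iv_j}}\,\Psi(k_j,-k_i),\qquad z_{12}=z_{21},\quad|z_{ij}|=|\xi(\delta u)|^2 .
$$

The operator $1-P_0$ is at most the number operator of the four modes. Replacing $P_0$ by $1$ therefore produces an error controlled by three annihilations. This error is $O(\delta^2)$ after integration over $u$. With $\Xi=\int|\xi|^4$, we obtain

$$
|\langle12|\tau_1|21\rangle|=\delta\,\Xi\,\frac{|\langle\Psi(k_1,-k_2),\Psi(-k_1,k_2)\rangle|}{v_1v_2}+O(\delta^2),
$$

$$
\langle ii|\tau_1|ii\rangle=\delta\,\Xi\,\frac{\|\Psi(k_i,-k_i)\|^2}{v_i^2}+O(\delta^2).
$$

**Step 3: distillation.** By (18), for small $\delta$ the partial transpose of $\tau_1$ has a negative determinant on the span of $|11\rangle$ and $|22\rangle$. Fix such a $\delta$.

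By property 3, a local filter brings $\tau_1$ to a singlet fraction above $1/2$. The same filter works in a neighbourhood of $\tau_1$. For small $\gamma$ and large $\Lambda$, all but $o(\Lambda)$ values of $\sigma$ thus yield distillable entanglement at least $c\gamma$. Property 2 and (5) give $E_D\ge c'\gamma\Lambda$.

### B.5 The upper bound

Work on a finite ring with the corresponding Fermi sea $\rho_0$, and transpose $A$. Since $\rho_0$ is stationary under $H$,

$$
\rho_t=\sum_{N\ge0}\gamma^N\int_{0<s_1<\dots<s_N<t}d^Ns\;\mathcal D_{t-s_N}\cdots\mathcal D_{t-s_1}(\rho_0).
$$

In $\mathcal D_s$, each $c_x$ is replaced by its free evolution $c(f)$, with $\|f\|=1$.

Split $f$ into its parts to the left of $A$, inside $A$, and to the right of $A$. In the Jordan–Wigner representation, $c(f)$ is then a sum of three operators of norm at most one, each a tensor product across the cut. Multiplying $X$ on either side by such a product does not increase $\|X^T\|_1$. Therefore $\|\mathcal D_s(X)^T\|_1\le C\|X^T\|_1$, with $C$ depending only on $\mathcal D$, and

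$$
\ln\|\rho_t^T\|_1\le C\gamma t+\ln\|\rho_0^T\|_1 .
$$

The last term is the Rényi entropy of $A$ with index $1/2$. On the infinite chain it equals $\frac12\ln\ell+O(1)$ [25].

Finally, trace out the sites outside $A\cup B$, which does not increase the negativity, and let the ring size diverge. The Dyson series for local observables converges uniformly in the ring size, so this limit reproduces (2). This completes the proof of Theorem 1. ∎

## C Arbitrary strength: Proof of Theorem 3

Let $h$ be the hopping matrix and $\Pi$ the projector on the impurity sites. For both impurities the equation for $G$ closes:

$$
\frac{dG}{dt}=-i[h,G]-\frac\Gamma2\{\Pi,G\}+\Gamma\nu(t)\Pi,\qquad\Gamma\nu(t)=\gamma^++\gamma^dn_D(t). \tag{19}
$$

Here $n_D$ is the mean occupation of the impurity sites, so $0\le\nu(t)\le1$. For the bond we used $G_{00}=G_{11}$, which follows from reflection symmetry. Stationary solutions for loss and for dephasing were found in Refs. [22,5]. We need the time-dependent solution on the outgoing packets.

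**Reflection sectors.** Measure $x$ in (3) from the centre of the impurity. Eq. (19) decouples into even and odd sectors. Each is a copy of $L^2((-2,2),d\varepsilon)$, on which $h$ acts as multiplication by $\varepsilon$.

For the site impurity the odd sector evolves freely. In the other cases $\Pi=|\chi\rangle\langle\chi|$, where $\chi=|0\rangle$ for the site and $\chi=(|0\rangle\pm|1\rangle)/\sqrt2$ for the bond. The Green function $g=\langle\chi|(\varepsilon+i0-h)^{-1}|\chi\rangle$ inside the band is

$$
g=-i/v_k\quad\text{(site)},\qquad g=1/(\pm1-e^{-ik})\quad\text{(bond)}.
$$

Choose phases so that $\chi(\varepsilon)=\sqrt\varrho$, where $\pi\varrho=-\mathrm{Im}\,g$. Set $\Delta=1-i\Gamma\bar g/2$, whose real part is at least one. Then (7) and (8) take the common form

$$
\mathcal A=\frac{2\pi\Gamma\varrho}{|\Delta|^2}=1-\Big|1-\frac{\pi\Gamma\varrho}\Delta\Big|^2 .
$$

Let $W_s=e^{s(ih-\Gamma\Pi/2)}$ and $\alpha_f(s)=\langle\chi|W_sf\rangle$. Duhamel's formula gives the three identities

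$$
\langle f|G(t)|f\rangle=\langle W_tf|G_0|W_tf\rangle+\Gamma\int_0^tds\,\nu(t-s)|\alpha_f(s)|^2, \tag{20}
$$

$$
e^{-i\varepsilon t}(W_tf)(\varepsilon)=f(\varepsilon)-\frac\Gamma2\sqrt\varrho\int_0^tds\,e^{-i\varepsilon s}\alpha_f(s), \tag{21}
$$

$$
\|W_tf\|^2=\|f\|^2-\Gamma\int_0^tds\,|\alpha_f(s)|^2 . \tag{22}
$$

Let a hat denote the transform $\int_0^\infty ds\,e^{-i\varepsilon s}$, taken as a boundary value from $\mathrm{Im}\,\varepsilon<0$. Solving the convolution equation for $\alpha_f$ gives

$$
\hat\alpha_f=\hat\alpha_f^0/\Delta,\qquad\alpha_f^0(s)=\langle\chi|e^{ihs}f\rangle . \tag{23}
$$

**Convergence of $\nu(t)$.** For $f=\chi$ we have $\hat\alpha_\chi=-i\bar g/\Delta$. The right side of (21) then converges to $\sqrt\varrho/\Delta$, in $L^2$ on compact subsets of the band.

We check that no weight is lost at the band edges. In the upper half plane, $g/(1+i\Gamma g/2)$ is analytic and bounded by $2/\Gamma$. It has negative imaginary part and behaves as $1/\varepsilon$ at infinity. It is therefore the Stieltjes transform of a probability density, which means that

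$$
\int_{\mathbb R}d\varepsilon\,\frac{\varrho+\Gamma|g|^2/2\pi}{|\Delta|^2}=1 .
$$

By (22) and Plancherel's theorem, $\|W_t\chi\|^2\to\int d\varepsilon\,\varrho/|\Delta|^2$. This is the squared norm of the limit, so the convergence holds in norm. Consequently,

$$
\langle W_t\chi|G_0|W_t\chi\rangle\to\int\frac{d\varepsilon\,n_k\mathcal A}{2\pi\Gamma},\qquad
\Gamma\int_0^\infty ds\,|\alpha_\chi|^2=1-\int\frac{d\varepsilon\,\mathcal A}{2\pi\Gamma}<1 .
$$

Insert (20) with $f=\chi$ into the definition of $\nu(t)$, averaging over the two sectors for the bond. The result is a renewal equation with a convergent source and a nonnegative kernel of total mass $\theta<1$. Its fixed point is the $\nu$ of (9). We obtain

$$
\limsup_{t\to\infty}|\nu(t)-\nu|\le\theta\limsup_{t\to\infty}|\nu(t)-\nu| ,
$$

and hence $\nu(t)\to\nu$.

**Outgoing occupations.** The vector $f=(\phi_\sigma^+\pm\phi_\sigma^-)/\sqrt2$ is represented in its sector by $we^{-i\varepsilon\sigma}$, up to a phase that we absorb in $w$. As $\sigma\to\infty$, the part of $\alpha_f^0$ at negative times vanishes in $L^2$. By (23),

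$$
\hat\alpha_f=2\pi\sqrt\varrho\,we^{-i\varepsilon\sigma}/\Delta+o(1)\quad\text{in }L^2 .
$$

Thus $\alpha_f(s)$ approaches a fixed square-integrable function of $s-\sigma$, and $\Gamma\int|\alpha_f|^2\to\int d\varepsilon\,|w|^2\mathcal A$.

If also $t-\sigma\to\infty$, the right side of (21) approaches $we^{-i\varepsilon\sigma}(1-\pi\Gamma\varrho/\Delta)$ on compact subsets of the band. Eq. (22) again shows that the approximation holds in norm. Since $\nu(t)\to\nu$, Eq. (20) becomes

$$
\langle f|G(t)|f\rangle=\int d\varepsilon\,|w|^2\big[n_k+(\nu-n_k)\mathcal A_\pm\big]+o(1). \tag{24}
$$

This also covers the free sector, where $\mathcal A_-=0$.

**Summation over windows.** Cover a compact part of the band with disjoint windows at spacing $(1+\eta)\delta$. For a Fermi sea, omit those that meet the Fermi energy. The quantity $y_j$ in Lemma 1 is the difference of the even and odd occupations, so (24) gives

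$$
y_j=\int d\varepsilon\,|w|^2(\nu-n_k)(\mathcal A_+-\mathcal A_-)+o(1).
$$

For Lemma 2 we use holes below the Fermi level and particles above it. Their occupations are the window averages of $|\nu-n_k|\mathcal A_\pm$. We choose the sign of $l_j$ so that $p_e$ is the larger one.

Apply the two lemmas with the packet counts (5), and let $\Lambda\to\infty$. Then let $\delta,\eta\to0$ and $\bar v\to v_k$, and let the compact set exhaust the band. Since

$$
d\varepsilon\,\min(t,\ell/v_k)=dk\,\min(v_kt,\ell),\qquad\min(v_kt,\ell)\le2\Lambda,
$$

the Riemann sums divided by $\Lambda$ converge uniformly in $t/\ell$. This gives (10) and (11). ∎

## References

[1] V. Alba, SciPost Phys. **12**, 011 (2022), arXiv:2104.10921.

[2] F. Caceffo and V. Alba, J. Stat. Mech. (2023) 023102, arXiv:2209.14164.

[3] V. Alba, *Hydrodynamic quantum information spreading in quadratic open systems: A review*, arXiv:2612.34817.

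[4] V. Eisler, J. Stat. Mech. (2011) P06007.

[5] P. E. Dolgirev, J. Marino, D. Sels and E. Demler, Phys. Rev. B **102**, 100301 (2020).

[6] A. P. Chaudhari, S. P. Kelly, R. J. Valencia-Tortora and J. Marino, arXiv:2103.16172.

[7] S. Dutta and N. R. Cooper, arXiv:2004.07981.

[8] A. Pocklington, Y.-X. Wang, Y. Yanay and A. A. Clerk, arXiv:2107.14121.

[9] A. Saha, S. Das and D. Rakshit, arXiv:2412.07876.

[10] C. W. J. Beenakker, C. Emary, M. Kindermann and J. L. van Velsen, Phys. Rev. Lett. **91**, 147901 (2003).

[11] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **91**, 097902 (2003).

[12] T. Martin and R. Landauer, Phys. Rev. B **45**, 1742 (1992).

[13] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[14] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

[15] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

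[16] V. Eisler and Z. Zimborás, New J. Phys. **17**, 053048 (2015).

[17] H. Shapourian, K. Shiozaki and S. Ryu, Phys. Rev. B **95**, 165101 (2017).

[18] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997).

[19] J. Eisert, V. Eisler and Z. Zimborás, arXiv:1611.08007.

[20] R. Matsuda and Z. Gong, arXiv:2507.20947.

[21] G. Adesso, arXiv:2611.37222.

[22] V. Alba and F. Carollo, arXiv:2103.05671.

[23] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

[24] D. W. Robinson, Commun. Math. Phys. **31**, 171 (1973).

[25] B.-Q. Jin and V. E. Korepin, J. Stat. Phys. **116**, 79 (2004).
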